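\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\V}{\mathrm{V}(\mathbb{Z}G)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Subgroup Isomorphism Problem for groups of mixed order]{The Subgroup Isomorphism Problem for non-cyclic groups of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $U$ satisfies the Subgroup Isomorphism Problem if it embeds in a finite group $G$ whenever it embeds in the group $\V$ of normalized units of $\mathbb{Z}G$. We prove this for $C_p\times C_p\times C_q$, for all primes $p\neq q$, and for $C_4\times C_2\times C_q$, for all odd primes $q$. These appear to be the first positive cases which are neither cyclic nor of prime power order. We also show that every finite $2$-subgroup of $\V$ embeds in $G$ if $G$ has semidihedral Sylow $2$-subgroups. No classification theorem for simple groups is used.
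\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V$ be the group of units of augmentation $1$ in $\mathbb{Z}G$. Higman \cite{Hig} expected that the finite subgroups of $\V$ are, up to isomorphism, just the subgroups of $G$. Hertweck's counterexample to the isomorphism problem \cite{HerIso} shows that this is false in general. Kimmerle therefore proposed to fix the subgroup and let $G$ vary.\\

\textit{Subgroup Isomorphism Problem} \textbf{(SIP)}: Determine the finite groups $U$ such that, for every finite group $G$, an embedding of $U$ in $\V$ implies an embedding of $U$ in $G$.\\

The positive cases listed in the survey \cite{MdR} are the cyclic $p$-groups \cite{CL}, the groups $C_p\times C_p$ \cite{Kim,HerCp} and the group $C_4\times C_2$ \cite{Mar}. Margolis' proof of the last case relies on the classification of the groups with dihedral or semidihedral Sylow $2$-subgroups. When two primes divide $|U|$, one must also find subgroups of $G$ in the right position relative to each other. The work on this situation concerns cyclic groups $U$ (see \cite{HerOrd,MdR}) or Frobenius groups $U$ (see \cite{PRV}), under hypotheses on $G$ such as solvability. We show that each non-cyclic group in the above list can be multiplied by a group of coprime prime order, with no hypothesis on $G$.

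\begin{theo}\label{main}
Let $G$ be a finite group and let $p$ and $q$ be distinct primes. Let $P=C_p\times C_p$, or let $p=2$ and $P=C_4\times C_2$. If $\V$ has a subgroup isomorphic to $P\times C_q$, then so has $G$.
\end{theo}

Thus (SIP) holds for every non-cyclic abelian group of order $p^2q$. The smallest of these, $C_2\times C_6$, is also the hardest case of the proof.

The method gives short proofs, by character theory only, of the two main theorems of \cite{Mar}, and it extends the second of them from dihedral to semidihedral Sylow subgroups. For related results see \cite{KM}.

\begin{theo}\label{sylow}
Let $G$ be a finite group whose Sylow $2$-subgroups are semidihedral, or dihedral of order at least $8$. Then every finite $2$-subgroup of $\V$ is isomorphic to a subgroup of $G$.
\end{theo}

For other $p$-groups we obtain the following.

\begin{prop}\label{general}
Assume that $\V$ contains $P\times C_q$, where $P$ is a finite $p$-group and $q\neq p$ is a prime.
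\begin{itemize}
\item[a)] There is an element $b\in G$ of order $q$ such that $|P|$ divides $|C_G(b)|$.
\item[b)] If $P$ is elementary abelian and the Sylow $p$-subgroups of $G$ are abelian, then $G$ contains a subgroup isomorphic to $P\times C_q$.
\end{itemize}
\end{prop}

The proof of Theorem \ref{main} has two steps. From the units we first construct a $p$-adic lattice for $S\times P$, where $S$ is a Sylow $p$-subgroup of the centralizer of an element of order $q$, such that a certain integer $\iota$ attached to the lattice is prime to $p$. We then show that this forces $P$ to embed in $S$. The lattice does not come from units of $\mathbb{Z}S$, so the known cases of (SIP) cannot be applied to it. For $p=2$ we use the Bockstein operator at the generic point of the cohomology of a Klein four group.

We do not settle (SIP) for elementary abelian groups of arbitrary rank, or for the non-abelian groups of order $8$.

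\section{Preliminaries}

We need the following elementary fact.

\begin{lemma}\label{twogroups}\cite[Section 2]{Mar}
A finite $2$-group without a subgroup $C_4\times C_2$ is elementary abelian, cyclic, generalized quaternion, dihedral or semidihedral.
\end{lemma}

For $u\in\mathbb{Z}G$ and $g\in G$, the partial augmentation $\ep_g(u)$ is the sum of the coefficients of $u$ on the class $g^G$. Let $u\neq 1$ be a torsion element of $\V$. Then $\ep_1(u)=0$ by the Berman--Higman Theorem \cite[Proposition 1.5.1]{JdR}, and $\ep_g(u)=0$ unless the order of $g$ divides the order of $u$ \cite[Theorem 2.3]{HerBr}.

Fix a prime $p$. Let $k$ be an algebraic closure of $\mathbb{F}_p$ and let $\OO$ be the ring of Witt vectors of $k$. This is a complete discrete valuation ring with maximal ideal $p\OO$, and it contains the roots of unity of order prime to $p$. For an $\OO$-lattice $L$ put $\bar L=L/pL$, and if a group acts on $L$ write $\chi_L$ for the character. We often use the following standard fact.
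\begin{itemize}
\item[$(*)$] If $\gamma$ is a $p$-singular element and $L$ is projective over the subgroup of order $p$ of $\langle\gamma\rangle$, then $L$ is projective over $\langle\gamma\rangle$ and $\chi_L(\gamma)=0$.
\end{itemize}

A finite subgroup $U$ of $\V$ gives the double action module $M=\OO G$, on which $(g,u)\in G\times U$ acts by $m\mapsto umg^{-1}$. Its character is $\chi_M(g,u)=|C_G(g)|\,\ep_g(u)$, see \cite[Section 2]{MdR}.

Now let $S$ and $P$ be finite $p$-groups. By an \emph{$(S,P)$-lattice} we mean an $\OO[S\times P]$-lattice $L$ which is free over $\OO S$. For $s\in S$ and $w\in P$ put
\[
\ep_s(w)=\frac{\chi_L(s,w)}{|C_S(s)|},\qquad \iota(L)=\sum_{w\in P}\ep_1(w).
\]
The element $w$ acts on $L$ by a matrix over $\OO S$, and $\ep_s(w)$ is a partial augmentation of the trace of this matrix. Hence $\ep_s(w)\in\OO$. As $\OO$ is unramified, $\chi_L$ is rational-valued, so the $\ep_s(w)$ are rational integers. Sums over $s$ below run over representatives of conjugacy classes.

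\begin{lemma}\label{basic}
Let $L$ be an $(S,P)$-lattice.
\begin{itemize}
\item[a)] $\ep_s(w)=0$ if the order of $s$ is larger than the order of $w$.
\item[b)] $\ep_s(w^p)\equiv\sum_{t}\ep_t(w) \pmod p$, where $t$ runs over the classes with $t^p$ conjugate to $s$.
\item[c)] If $\theta$ is a character of $S$, then $w\mapsto\sum_s\ep_s(w)\theta(s)$ is a character of $P$. In particular $|P|$ divides $\sum_{w\in P}\sum_s\ep_s(w)\theta(s)$.
\item[d)] $\iota(L)\equiv\sum_{w^p=1}\ep_1(w)\pmod p$.
\item[e)] If $p$ does not divide $\iota(L)$, then $|P|$ divides $|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from $(*)$. Part b) is the usual congruence, which holds because the $p$-th power map of a matrix ring over $kS$ is additive modulo commutators. The function in c) is the character of $P$ on the $S$-fixed points of the tensor product of $L$ with a module affording $\theta$. By rationality $\ep_1(w)$ depends only on $\langle w\rangle$, and a cyclic $p$-group of order at least $p^2$ has a number of generators divisible by $p$. This gives d). Finally $|S|\,\iota(L)=|P|\rank L^P$, which gives e).
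\end{proof}

The next lemma is modelled on Carlson's theorem that the variety of an indecomposable module is connected \cite{Car}. We give a direct proof.

\begin{lemma}\label{dichotomy}
Let $\Gamma=G\times\langle w\rangle\times X$, where $w$ has order $p$ and $X$ is a finite $p'$-group. Let $L$ be an indecomposable $\OO\Gamma$-lattice which is projective over $G$. Let $\tilde t$ be a generator of $H^2(\langle w\rangle,\mathbb{Z})$.
\begin{itemize}
\item[a)] The class $\tilde t$ becomes invertible in the Tate cohomology ring $\hat H^*(\Gamma,\End_\OO L)$. Every element of degree $0$ of this ring is the sum of a scalar and a nilpotent element.
\item[b)] Either $L$ is projective over $\langle w\rangle$, or $L$ is projective over $\langle(g,w)\rangle$ for all $g\in G$ of order $p$.
\end{itemize}
\end{lemma}

\begin{proof}
The class $\tilde t$ is represented by $0\to\OO\to\OO\langle w\rangle\to\OO\langle w\rangle\to\OO\to0$. After tensoring with $L$, the middle terms are induced from the projective $\OO[G\times X]$-lattice $L$, so they are projective. Thus $\tilde t$ becomes invertible. The part of degree $0$ is a quotient of finite length of the local ring $\End_{\OO\Gamma}(L)$, whose residue field is $k$. This proves a).

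For b) we may assume that $p$ divides $|G|$. Put $d=|G|(p-1)/p$ and let $\zeta\in H^{2d}(G,\mathbb{Z})$ be the $d$-th Chern class of the regular representation. On a subgroup of order $p$ the total Chern class is $(1-\eta^{p-1})^{|G|/p}$, where $\eta$ generates $H^2$. So $\zeta$ restricts non-trivially to every such subgroup. By a), the element $\rho=\zeta\,\tilde t^{-d}$ is invertible or nilpotent. Its restriction to $\langle w\rangle$ is zero. Its restriction to $\langle(g,w)\rangle$ is invertible for every $g$ of order $p$. A lattice is projective if and only if the Tate cohomology of its endomorphism ring is the zero ring. So the first alternative holds if $\rho$ is invertible, and the second holds if $\rho$ is nilpotent.
\end{proof}

For the rest of this section let $p=2$. Let $\beta$ be the Bockstein operator of $\OO/4\OO$. It is $k$-linear and satisfies the Leibniz rule. Let $L$ be an $(S,P)$-lattice. Since $\End_k\bar L$ is free over $kS$, we can define
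\[
\tau\colon H^*(S,k)\to H^*(S\times P,\End_k\bar L)\cong H^*(P,\End_{kS}\bar L)\to H^*(P,k).
\]
The first map is inflation followed by the inclusion of the scalars. The last map is induced by taking the trace of an endomorphism on $\bar L^S$. All these maps also exist with coefficients in $\OO/4\OO$, so $\tau$ commutes with $\beta$. It also commutes with restriction to subgroups of $P$.

Let $E\leq P$ be elementary abelian and non-trivial, and let $K$ be the field of fractions of the polynomial ring $H^*(E,k)$. As in the theory of support varieties (cf.\ \cite{BCR}) we pass to the generic point, and put
\[
\mathcal H(S)=H^*(S\times E,\bar L)\otimes_{H^*(E,k)}K=H^*(E,\bar L^S)\otimes_{H^*(E,k)}K.
\]
This is a finite-dimensional $K$-space on which $H^*(S,k)$ acts.

If $\xi$ is a cohomology class of degree $d$ of some group and $s$ is an element of that group with $s^2=1$, we define $\xi(s)\in k$ as follows. The pullback of $\xi$ along the map $C_2\to\langle s\rangle$ onto $\langle s\rangle$ is $\xi(s)t^d$, where $H^*(C_2,\mathbb{F}_2)=\mathbb{F}_2[t]$. For an elementary abelian group this is evaluation of a polynomial at a point.

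\begin{lemma}\label{trace}
Let $\zeta\in H^d(S,k)$.
\begin{itemize}
\item[a)] The restriction of $\tau(\zeta)$ to $E$ is the trace of $\zeta$ on $\mathcal H(S)$.
\item[b)] If $\zeta^2$ lifts to $H^{2d}(S,\OO)$ and $u\in P$ is an involution, then
\[
\tau(\zeta)(u)=\sum_{s^2=1}\ep_s(u)\,\zeta(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) For a finite-dimensional $kE$-module $Y$ put $\mathcal F(Y)=H^*(E,Y)\otimes K$. The cup product $\mathcal F(Y)\otimes_K\mathcal F(Y')\to\mathcal F(Y\otimes Y')$ is bijective for $Y=k$. By the five lemma and induction on $\dim Y$ it is always bijective. So $\mathcal F$ is a symmetric monoidal functor to $K$-spaces. It therefore identifies $\mathcal F(\End_kY)$ with $\End_K\mathcal F(Y)$, compatibly with the traces. Apply this to $Y=\bar L^S$.

b) Both sides are additive in $L$. We may thus assume that $P=E=\langle u\rangle$ and that $L$ is indecomposable. Let $\tilde\zeta$ be a lift of $\zeta^2$, and note that $\tilde t$ is a lift of $t^2$. By Lemma \ref{dichotomy}a), $\tilde\zeta\,\tilde t^{-d}$ is a scalar plus a nilpotent element. Write the residue of the scalar as $a^2$ with $a\in k$. Then $at^d$ is the only eigenvalue of $\zeta$ on $\mathcal H(S)$. By a) and Lemma \ref{basic}b),
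\[
\tau(\zeta)(u)=a\,\tau(1)=a\,\ep_1(1)=a\sum_{s^2=1}\ep_s(u).
\]
If $s^2=1$ and $\ep_s(u)\neq0$, then $L$ is not projective over $\langle(s,u)\rangle$ by $(*)$. On this subgroup $\tilde\zeta\,\tilde t^{-d}$ restricts to the scalar $\zeta(s)^2$. Hence $a=\zeta(s)$.
\end{proof}

When $E=C_2\times C_2$ we have $K=k(x,y)$, where $x,y$ is a basis of $H^1(E,\mathbb{F}_2)$. The Bockstein extends to the derivation $\delta=x^2\partial_x+y^2\partial_y$ of $K$. It also extends to an additive map $\beta$ of $\mathcal H(S)$ with $\beta(\xi a)=\delta(\xi)a+\xi\beta(a)$ for $\xi\in K$.

For a linear map $A$ let $e_i(A)$ be the $i$-th elementary symmetric function of its eigenvalues. Let $A$ be a $K$-linear endomorphism of a $\beta$-stable subquotient of $\mathcal H(S)$, and put $A'=\beta A+A\beta$. In any basis, the matrix of $A'$ differs from the entrywise derivative of the matrix of $A$ by a commutator with $A$. Hence
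\begin{equation}\label{deriv}
\delta\tr A=\tr A',\qquad \delta e_2(A)=\tr A\cdot\tr A'+\tr(AA').
\end{equation}

\section{Proof of main results}

We begin with the passage from units to lattices.

\begin{lemma}\label{regular}
Let $w,u\in\V$ be commuting torsion units, where $w$ has order $p$ and $u$ has order prime to $p$. Then the sum of $\ep_g(wu)$ over the $p$-regular classes of $G$ is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{dichotomy}b), the double action module of $\langle w\rangle\times\langle u\rangle$ decomposes as $M=M_0\oplus M_1$. Here $M_1$ is projective over $\langle w\rangle$, and $M_0$ is projective over $\langle(g,w)\rangle$ for all $g\in G$ of order $p$. Let $v\in\langle u\rangle$. If $g$ is $p$-regular, then $\chi_{M_1}(g,wv)=0$ by $(*)$. If $g$ is $p$-singular, then the subgroup of order $p$ of $\langle(g,wv)\rangle$ either lies in $G$ or is generated by some $(g',w)$ with $g'$ of order $p$. So $\chi_{M_0}(g,wv)=0$ in this case. It follows that
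\[
\sum_{\substack{g^G\\ g\ p\text{-regular}}}\ep_g(wv)=\frac1{|G|}\sum_{g\in G}\chi_{M_0}(g,wv).
\]
The right hand side is the trace of $wv$ on $M_0^G$. Normalized units act trivially on $M^G$, so this trace does not depend on $v$. For $v=1$ the left hand side is zero, since $w$ has non-zero partial augmentations only at elements of order $p$.
\end{proof}

\begin{lemma}\label{reduction}
Let $P\times\langle u\rangle\leq\V$, where $P$ is a finite $p$-group and $u$ has prime order $q\neq p$. Then there are an element $b\in G$ of order $q$, a Sylow $p$-subgroup $S$ of $C_G(b)$ and an $(S,P)$-lattice $L$ such that $p$ does not divide $\iota(L)$.
\end{lemma}

\begin{proof}
For $w\in P$ let $a(w)$ be the sum of $\ep_b(wu)$ over the classes of elements $b$ of order $q$. These are the only $p$-regular classes on which $wu$ can have a non-zero partial augmentation. So $a(1)=1$, and $a(w)=0$ for $w$ of order $p$ by Lemma \ref{regular}. The character $\chi_M$ is rational-valued, so $\ep_b(wu)$ depends on $w$ only through $\langle w\rangle$. Hence the elements of order at least $p^2$ contribute a multiple of $p$ to $\sum_wa(w)$, and this sum is congruent to $1$ modulo $p$. Consequently there is an element $b$ of order $q$ such that
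\[
n=\sum_{w\in P}\ep_b(wu)
\]
is prime to $p$.

Let $S$ be a Sylow $p$-subgroup of $C_G(b)$. The element $(b,u)$ has order $q$ and commutes with $S\times P$. So $M$ is the direct sum of its eigenspaces $L_\eta$, where $\eta^q=1$, and each $L_\eta$ is an $(S,P)$-lattice. We have
\[
|C_G(b)|\,\ep_b(wu)=\chi_M(b,wu)=\sum_\eta\eta\,\chi_{L_\eta}(1,w).
\]
Summing over $w$ and dividing by $|S|$ gives $[C_G(b):S]\,n=\sum_\eta\eta\,\iota(L_\eta)$. The left hand side is a unit of $\OO$, so some $\iota(L_\eta)$ is prime to $p$.
\end{proof}

It remains to show that $p$ divides $\iota(L)$ if $S$ does not contain $P$. Several cases follow from congruences for characters, in the spirit of \cite{HerCp,Mar}.

\begin{lemma}\label{characters}
Let $L$ be an $(S,P)$-lattice. Then $p$ divides $\iota(L)$ in each of the following cases.
\begin{itemize}
\item[a)] $S$ is abelian of rank $r$, and $P$ is elementary abelian of rank larger than $r$.
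\item[b)] $S$ is a non-abelian dihedral, semidihedral or generalized quaternion $2$-group, and $P$ is $C_4\times C_2$ or $C_2\times C_2\times C_2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Write $S$ as a product of $r$ cyclic groups and let $\lambda_i$ be a faithful linear character of the $i$-th factor. The character $\theta=\prod_i(1+\lambda_i+\dots+\lambda_i^{p-1})$ has degree $p^r$ and vanishes on the elements of order $p$. By Lemma \ref{basic}a) and c), $|P|$ divides $p^r\iota(L)$.

b) Let $\chi$ be induced from a faithful linear character of a cyclic subgroup of index $2$ of $S$. Then $\chi$ takes the value $-2$ on the central involution $c$. It vanishes on the other involutions and on the elements of order $4$. There is a linear character $\mu$ which is $1$ on $c$ and on the elements of order $4$, and $-1$ on the non-central involutions. Its kernel is the cyclic maximal subgroup if $S$ is dihedral, the quaternion maximal subgroup if $S$ is semidihedral, and $S$ if $S$ is quaternion. Put
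\begin{equation}\label{theta}
\theta=\chi+\mu+1.
\end{equation}
Then $\theta(1)=4$, and $\theta$ is $0$ on involutions and $2$ on elements of order $4$. Let $n(w)$ be the sum of $\ep_s(w)$ over the classes of order $4$. Lemma \ref{basic}a) and c) give
\[
4\iota(L)+2\sum_{w\in P}n(w)\equiv0\pmod 8.
\]
Moreover $n(w)=0$ unless $w$ has order $4$. This settles the elementary abelian case. If $P=C_4\times C_2$, the elements of order $4$ are $w_1^{\pm1},w_2^{\pm1}$, with a common square $z$. By rationality $n(w_i^{-1})=n(w_i)$. By Lemma \ref{basic}b), $n(w_1)\equiv\ep_c(z)\equiv n(w_2)\pmod 2$. So $\sum_wn(w)$ is divisible by $4$, and $\iota(L)$ is even.
\end{proof}

The two remaining cases need cohomology. From now on $p=2$.

\begin{lemma}\label{elab}
If $S$ is elementary abelian, $P=C_4\times C_2$ and $L$ is an $(S,P)$-lattice, then $\iota(L)$ is even.
\end{lemma}

\begin{proof}
Let $z\in P$ be the involution which is a square, let $v$ be another involution and put $E=\langle z,v\rangle$. Let $x,y$ be the basis of $H^1(E,\mathbb{F}_2)$ dual to $z,v$. The image of the restriction map $H^*(P,k)\to k[x,y]$ is $k[x^2,y]$. On the forms of degree $d$ in this subring, $\delta$ is multiplication by $dy$.

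Write $H^*(S,k)=k[\lambda_1,\dots,\lambda_r]$ with $\lambda_i\in H^1(S,\mathbb{F}_2)$, and write $\tau_E(\zeta)$ for the restriction of $\tau(\zeta)$ to $E$. For $\zeta$ of degree $d$ we obtain
\[
\tau_E(\beta\zeta)=\delta\tau_E(\zeta)=y\,\tau_E(d\zeta).
\]
Here $\beta\zeta=\sum_i\lambda_i^2\partial_i\zeta$ and $d\zeta=\sum_i\lambda_i\partial_i\zeta$. By Lemma \ref{trace}a) we have $\tau_E(\zeta)=\sum_{a\in\Sigma}\zeta(a)$, where $\Sigma\subset\overline K^{\,r}$ is the finite set of joint eigenvalues of odd multiplicity of $\lambda_1,\dots,\lambda_r$ on $\mathcal H(S)$. Hence
\[
\sum_{a\in\Sigma}\sum_{i}(a_i^2+ya_i)\,(\partial_i\zeta)(a)=0.
\]
By linearity this holds for all polynomials $\zeta$ over $\overline K$. The first derivatives of a polynomial can be prescribed at finitely many points. So $a_i\in\{0,y\}$ for all $a\in\Sigma$ and all $i$, and therefore $\tau_E(\zeta)\in k[y]$ for all $\zeta\in H^*(S,k)$.

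It follows that $\tau(\zeta)(v)=\tau(\zeta)(vz)$. Squares in $H^*(S,k)$ lift to $\OO$, and every function $S\to k$ is given by a polynomial. So Lemma \ref{trace}b) gives $\ep_1(v)\equiv\ep_1(vz)\pmod2$. Since $S$ has exponent at most $2$, Lemma \ref{basic}b) shows that $\ep_s(z)$ is even for $s\neq1$, and then that $\ep_1(z)\equiv\ep_1(1)\pmod 2$. Now apply Lemma \ref{basic}d).
\end{proof}

To treat quaternion groups we first study their cyclic maximal subgroups.

\begin{lemma}\label{cyclic}
Let $C$ be cyclic of order $N=2^n\geq4$, let $E=C_2\times C_2$ and let $L$ be a $(C,E)$-lattice. Let the non-zero class $f\in H^2(C,\mathbb{F}_2)$ act on $\mathcal H(C)$. If $e_1(f)=e_3(f)=0$, then $e_2(f)=\nu^2$ for some $\nu\in K$ with $\delta\nu=0$.
\end{lemma}

\begin{proof}
Let $g$ generate $C$, and put $\sigma=g-1$ and $h=N/2$. Expanding $(1+\sigma)^N=1$ shows that
\begin{equation}\label{binom}
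\sigma^N\equiv2\sigma^h\pmod{4\OO C}.
\end{equation}
Let $(\mathcal C,d)$ be the standard cochain complex of $E$ with values in $\bar L$. Its terms are free over $kC=k[\sigma]/(\sigma^N)$. The norm map identifies $L/\sigma L$ with $L^C$. Thus $H^*(C\times E,\bar L)$ is the cohomology of $\mathcal C/\sigma\mathcal C$. If $da\in\sigma\mathcal C$, write $[a]$ for the class of $a$.

Let $1\leq j\leq h$ and suppose that $da=\sigma^ja'$. Then $\sigma^jda'=0$, so there is $a''$ with
\begin{equation}\label{triple}
da=\sigma^ja',\qquad da'=\sigma^{N-j}a''.
\end{equation}
The class $f$ is represented by $0\to k\to kC\xrightarrow{\sigma}kC\to k\to0$, and this gives $f[a]=[a'']$. Let $V_j$ be the set of all classes $[a]$, and $U_j$ the set of all classes $[a']$, occurring in \eqref{triple}. Put $U_0=0$. These sets are $H^*(E,k)$-submodules, they are stable under $f$, and
\[
0=U_0\subseteq\dots\subseteq U_{h-1}\subseteq V_h\subseteq\dots\subseteq V_1=H^*(C\times E,\bar L).
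\]
The assignment $[a]\mapsto[a']$ is well defined modulo $U_{j-1}$ and commutes with $f$. For $j<h$ it is the $j$-th differential of the spectral sequence of the $\sigma$-adic filtration, and it induces an isomorphism
\begin{equation}\label{pair}
V_j/V_{j+1}\cong U_j/U_{j-1}.
\end{equation}
For $j=h$ it induces an endomorphism $\Pi$ of $V_h/U_{h-1}$, and $\Pi^2=f$ by \eqref{triple}.

Next we compute the Bockstein. Lift $a,a',a''$ to cochains with values in $L$, denoted by the same letters. Then
\[
da=\sigma^ja'+2b,\qquad da'=\sigma^{N-j}a''+2b'
\]
for some $b,b'$, and $\beta[a]=[b]$ and $\beta[a']=[b']$. Apply $d$ to the first equation, use \eqref{binom} and divide by $2$. The result is
\[
db\equiv\sigma^j\bigl(b'+\sigma^{h-j}a''\bigr)\pmod2.
\]
Hence $V_j$ is stable under $\beta$ for $j\leq h$, and $U_j$ is stable under $\beta$ for $j<h$. For $j=h$ we get
\begin{equation}\label{Pi}
\beta\Pi+\Pi\beta=f=\Pi^2.
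\end{equation}

Now tensor with $K$. By \eqref{pair}, the characteristic polynomial of $f$ on $\mathcal H(C)$ is $R(T)^2\det(T-\Pi^2)$, where $R$ is the characteristic polynomial of $f$ on $V_1/V_h$. Let $r$ be the trace of $f$ on $V_1/V_h$. The class $f$ lifts to $\mathbb{Z}$, so it commutes with $\beta$, and $\delta r=0$ by \eqref{deriv}. Comparing coefficients gives
\[
e_1(f)=e_1(\Pi)^2,\qquad e_2(f)=\bigl(e_2(\Pi)+r\bigr)^2,\qquad e_3(f)=\bigl(e_3(\Pi)+re_1(\Pi)\bigr)^2.
\]
The hypothesis thus gives $e_1(\Pi)=e_3(\Pi)=0$. By \eqref{deriv}, \eqref{Pi} and Newton's identities,
\[
\delta e_2(\Pi)=(\tr\Pi)^3+\tr(\Pi^3)=e_1(\Pi)e_2(\Pi)+e_3(\Pi)=0.
\]
So $\nu=e_2(\Pi)+r$ has the required properties.
\end{proof}

\begin{lemma}\label{quaternion}
If $S$ is a generalized quaternion group, $E=C_2\times C_2$ and $L$ is an $(S,E)$-lattice, then $\iota(L)$ is even.
\end{lemma}

\begin{proof}
Let $C$ be a cyclic subgroup of index $2$ of $S$, let $c$ be its involution and let $\omega\in H^1(S,\mathbb{F}_2)$ have kernel $C$. We use the following facts on $H^*(S,\mathbb{F}_2)$, see \cite[IV.2]{AM}. We have $\omega^2\neq0$ and $\omega^3=0$. The non-zero class $\kappa\in H^4(S,\mathbb{F}_2)$ lifts to $\mathbb{Z}$ and restricts to $f^2$ on $C$, so that $\kappa(c)=1$. In the Gysin sequence of $C\leq S$, the image of the corestriction is the kernel of multiplication by $\omega$. As $f$ spans $H^2(C,\mathbb{F}_2)$, it follows that $\cores f=\omega^2$.

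Put $\mathcal H=\mathcal H(S)$. The Gysin sequence for $C\times E\leq S\times E$ gives an exact sequence
\[
\mathcal H\xrightarrow{\ \omega\ }\mathcal H\xrightarrow{\res}\mathcal H(C)\xrightarrow{\cores}\mathcal H\xrightarrow{\ \omega\ }\mathcal H.
\]
Its maps commute with $\kappa$, which acts on $\mathcal H(C)$ as $f^2$. The maps $\res$ and $\cores$ also commute with $\beta$. Let $Z$ be the kernel of $\omega$ on $\mathcal H$, and put $Y=(Z\cap\omega\mathcal H)/\omega^2\mathcal H$. We have $\mathcal H/Z\cong\omega\mathcal H$ and $\omega\mathcal H/(Z\cap\omega\mathcal H)\cong\omega^2\mathcal H$. Since the characteristic is $2$, Lemma \ref{trace}a) gives
\begin{equation}\label{split}
\tau(\kappa)=\tr(\kappa\mid\mathcal H)=\tr(\kappa\mid Z)+\tr(\kappa\mid Y).
\end{equation}

\textit{Claim:} Each of the two terms on the right is the square of an element of $K$ annihilated by $\delta$.

The class $\kappa$ has the same characteristic polynomial $\varphi$ on $Z$ and on $\mathcal H/\omega\mathcal H$. So $f^2$ has characteristic polynomial $\varphi(T)^2$ on $\mathcal H(C)$, and hence $f$ has characteristic polynomial $\varphi(T^2)$. Thus $e_1(f)=e_3(f)=0$ and $e_2(f)=\tr(\kappa\mid Z)$. Lemma \ref{cyclic} proves the claim for the first term.

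For the second term consider the subspaces
\[
A=\res\mathcal H+f\cdot\res\mathcal H,\qquad B=\ker(\res\circ\cores)
\]
of $\mathcal H(C)$. The space $A$ is stable under $\beta$, and it is stable under $f$ because $f^2=\res\kappa$. The map $\res\circ\cores$ equals $1+J$, where $J$ is the action of the generator of $S/C$. Since $J$ fixes the class $f$, the space $B$ is also stable under $f$ and $\beta$. By Frobenius reciprocity $\cores(f\cdot\res a)=\omega^2a$. Exactness therefore gives
\[
A=\cores^{-1}(\omega^2\mathcal H),\qquad B=\cores^{-1}(\omega\mathcal H).
\]
So $\cores$ induces an isomorphism $B/A\cong Y$, and
\[
\tr(\kappa\mid Y)=\tr(f^2\mid B/A)=\tr(f\mid B/A)^2.
\]
By \eqref{deriv}, $\delta$ annihilates $\tr(f\mid B/A)$. This proves the claim.

By \eqref{split} we now have $\tau(\kappa)=\nu^2$ with $\nu\in K$ and $\delta\nu=0$. As $\tau(\kappa)$ is a form of degree $4$ in $k[x,y]$, the element $\nu$ is a quadratic form. Since $\delta(xy)\neq0$ and $\delta(x^2)=\delta(y^2)=0$, it is a linear combination of $x^2$ and $y^2$. Hence $\tau(\kappa)$ is a linear combination of $x^4$ and $y^4$, and its values at the three involutions of $E$ add up to zero. By Lemma \ref{trace}b) this says that $\sum_{u\neq1}\ep_c(u)$ is even. Finally Lemma \ref{basic}b) gives $\ep_1(u)\equiv\ep_1(1)+\ep_c(u)\pmod2$ for $u\neq1$. So
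\[
\iota(L)\equiv4\ep_1(1)+\sum_{u\neq1}\ep_c(u)\equiv0\pmod2.\qedhere
\]
\end{proof}

We can now prove the results stated in the introduction.\\

\textit{Proof of Theorem \ref{main}:} Let $b$, $S$ and $L$ be as in Lemma \ref{reduction}. Since $S$ centralizes $b$, it is enough to show that $P$ embeds in $S$. Assume that it does not.

If $P=C_p\times C_p$, then $S$ is cyclic, or $p=2$ and $S$ is generalized quaternion. By Lemma \ref{characters}a) or Lemma \ref{quaternion}, $p$ divides $\iota(L)$, a contradiction.

If $P=C_4\times C_2$, then $S$ is one of the groups in Lemma \ref{twogroups}. If $S$ is cyclic, restrict $L$ to the Klein four subgroup of $P$. This does not change the parity of $\iota(L)$ by Lemma \ref{basic}d), and Lemma \ref{characters}a) applies. If $S$ is elementary abelian, Lemma \ref{elab} applies. In the other cases Lemma \ref{characters}b) applies. So $\iota(L)$ is even, again a contradiction. \hfill$\qed$\\

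\textit{Proof of Proposition \ref{general}:} Let $b$, $S$ and $L$ be as in Lemma \ref{reduction}. Part a) follows from Lemma \ref{basic}e). In part b) the group $S$ is abelian, and its rank is at least the rank of $P$ by Lemma \ref{characters}a). \hfill$\qed$\\

\textit{Proof of Theorem \ref{sylow}:} Let $S$ be a Sylow $2$-subgroup of $G$, of order $2N$, and let $U$ be a finite $2$-subgroup of $\V$. Regard the double action module $M$ as an $(S,U)$-lattice, and take the numbers $\ep_s(w)$ with respect to $S$. Then $\ep_1(1)=m=[G:S]$ is odd, and $\ep_1(w)=0$ for $w\neq1$. So $\iota(M)=m$, and the same holds for every subgroup of $U$.

By Lemma \ref{characters}b), $U$ contains neither $C_4\times C_2$ nor $C_2\times C_2\times C_2$. Moreover $|U|\leq2N$ by Lemma \ref{basic}e), and the exponent of $U$ is at most $N$ by \cite[Corollary 4.1]{CL}. If $U$ is abelian, it therefore embeds in $S$. By Lemma \ref{twogroups} we may assume that $U$ is a non-abelian dihedral, semidihedral or generalized quaternion group.\\

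\textit{Case 1:} $S$ is dihedral. It suffices to show that $U$ has no quaternion subgroup $Q$ of order $8$, since then $U$ is dihedral. The character $\theta$ of \eqref{theta} is afforded by a real representation $W$ of $S$. So $\mathbb{R}G\otimes_{\mathbb{R}S}W$ is a real representation of $Q$, with character $w\mapsto\sum_s\ep_s(w)\theta(s)$. This character has degree $4m$ and vanishes on the involution of $Q$. It therefore contains the irreducible character of degree $2$ of $Q$ exactly $m$ times. That character has Frobenius--Schur indicator $-1$, so its multiplicity in a real representation is even. This is a contradiction.\\

\textit{Case 2:} $S$ is semidihedral. Let $u$ generate a cyclic subgroup of index $2$ of $U$, and let $n$ be its order. The group $S$ contains dihedral and quaternion groups of all orders from $8$ to $N$, so we may assume $n\geq8$. In $U$ the element $u$ is conjugate to $u^j$, where $j=-1+n/2$ if $U$ is semidihedral and $j=-1$ otherwise.

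By Lemma \ref{basic}b), the sum of $\ep_s(u^{n/2})$ over the classes of involutions is congruent to $m$ modulo $2$. Applying the same congruence repeatedly, we see that the sum of $\ep_s(u)$ over the classes of order $n$ is odd. By rationality $\ep_{s^j}(u)=\ep_{s^j}(u^j)=\ep_s(u)$. Hence the involution $s\mapsto s^j$ fixes a class of elements of order $n$. Such elements $s$ lie in the cyclic maximal subgroup of $S$, and their only conjugates are $s$ and $s^{-1+N/2}$. Thus $j\equiv-1+N/2\pmod n$. If $n=N$, then $U$ is semidihedral and $U\cong S$. If $n<N$, then $U$ is dihedral or quaternion of order at most $N$, and it embeds in $S$. \hfill$\qed$

\begin{rem}
The first paragraph of the last proof applies to a Sylow $2$-subgroup of any finite group $G$. Together with Lemmas \ref{twogroups} and \ref{characters} and the equality of exponents \cite{CL}, it reproves (SIP) for $C_4\times C_2$ without cohomology, and without the theorems of Gorenstein--Walter and Alperin--Brauer--Gorenstein used in \cite{Mar}.
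\end{rem}

\begin{rem}
By Lemma \ref{reduction}, (SIP) holds for $P\times C_q$ and all primes $q\neq p$ as soon as $P$ has the following property: it embeds in every $p$-group $S$ for which there is an $(S,P)$-lattice $L$ with $\iota(L)$ prime to $p$. We do not know which $p$-groups have this property.
\end{rem}

\begin{thebibliography}{PRV25}

\bibitem[AM04]{AM}
A.~Adem and R.~J. Milgram, \emph{Cohomology of finite groups}, 2nd ed., Grundlehren Math. Wiss., vol.~309, Springer, Berlin, 2004.

\bibitem[BCR96]{BCR}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem[Car84]{Car}
J.~F. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. \textbf{77} (1984), 291--299.

\bibitem[CL65]{CL}
J.~A. Cohn and D.~Livingstone, \emph{On the structure of group algebras I}, Canad. J. Math. \textbf{17} (1965), 583--593.

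\bibitem[Her01]{HerIso}
M.~Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. (2) \textbf{154} (2001), 115--138.

\bibitem[Her07]{HerBr}
M.~Hertweck, \emph{Partial augmentations and Brauer character values of torsion units in group rings}, arXiv:math/0612429.

\bibitem[Her08a]{HerCp}
M.~Hertweck, \emph{Unit groups of integral finite group rings with no noncyclic abelian finite $p$-subgroups}, Comm. Algebra \textbf{36} (2008), 3224--3229.

\bibitem[Her08b]{HerOrd}
M.~Hertweck, \emph{The orders of torsion units in integral group rings of finite solvable groups}, Comm. Algebra \textbf{36} (2008), 3585--3588.

\bibitem[Hig40]{Hig}
G.~Higman, \emph{Units in group rings}, D.Phil. thesis, Oxford, 1940.

\bibitem[JdR16]{JdR}
E.~Jespers and \'A.~del R\'io, \emph{Group ring groups. Vol. 1}, De Gruyter, Berlin, 2016.

\bibitem[Kim07]{Kim}
W.~Kimmerle, \emph{Torsion units in integral group rings of finite insoluble groups}, Oberwolfach Rep. \textbf{4} (2007), 3229--3230.

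\bibitem[KM16]{KM}
W.~Kimmerle and L.~Margolis, \emph{$p$-subgroups of units in $\mathbb{Z}G$}, arXiv:1605.09599.

\bibitem[Mar17]{Mar}
L.~Margolis, \emph{Subgroup Isomorphism Problem for units of integral group rings}, J. Group Theory \textbf{20} (2017), 289--307; arXiv:1511.04550.

\bibitem[MdR19]{MdR}
L.~Margolis and \'A.~del R\'io, \emph{Finite subgroups of group rings: a survey}, Adv. Group Theory Appl. \textbf{8} (2019), 1--37; arXiv:1809.00718.

\bibitem[PRV25]{PRV}
E.~Pacifici, \'A.~del R\'io, and M.~Vergani, \emph{The $N$-prime graph and the Subgroup Isomorphism Problem}, arXiv:2511.01809.

\end{thebibliography}

\end{document}
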